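# A short proof of the Joyce–Lee–Schoen theorem on Hamiltonian stationary Lagrangians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joyce, Lee and Schoen proved that every compact rigid Hamiltonian stationary Lagrangian in $\mathbb C^n$ can be transplanted, at small scale, into any compact symplectic manifold with a compatible metric, and that stability can be preserved. We give a short proof. Their analysis of the obstruction, its equivariance, and their splitting of the second variation are all replaced by one ordinary differential equation on the frame bundle. In the stable case the proof gives slightly more: the Lagrangian locally minimizes volume along every Hamiltonian isotopy.

## 1. Introduction

Manifolds are smooth and without boundary, and submanifolds are embedded. The Hamiltonian vector field of a function $F$ is defined by $\omega(X_F,\cdot)=dF$. A *Hamiltonian isotopy* is the flow $\phi_s$, with $\phi_0=\mathrm{id}$, of a possibly time-dependent Hamiltonian.

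A compact Lagrangian $L$ is *Hamiltonian stationary* if $\frac{d}{ds}\big|_{s=0}\operatorname{Vol}(\phi_sL)=0$ for the flow $\phi_s$ of every function $F$. It is *stable* if, in addition, the second derivative is always nonnegative.

For a Hamiltonian stationary $L\subset(\mathbb C^n,\omega_0,g_0)$, Oh's second variation formula [Oh, Theorem 3.4] reads
$$
\frac{d^2}{ds^2}\Big|_{s=0}\operatorname{Vol}(\phi_sL)=\langle \mathcal Lh,h\rangle,\qquad h=F|_L. \tag{1}
$$
Here $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(L)$, and $\mathcal L=\Delta^2+(\text{lower order terms})$ is a formally self-adjoint differential operator. Its kernel $K$ is a finite-dimensional space of smooth functions. We write $\pi$ for the orthogonal projection onto $K$.

Following [JLS], $L$ is *rigid* if $K$ consists of the restrictions to $L$ of the functions $Q$ with
$$
X_Q(z)=Az+b,\qquad A\in\mathfrak u(n),\quad b\in\mathbb C^n. \tag{2}
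$$
For example, products of round circles are Hamiltonian stationary, rigid and stable [Oh, Theorem IV].

Let $(M,\omega)$ be a compact symplectic $2n$-manifold with a compatible metric $g$. A *unitary frame* at $p\in M$ is a linear isomorphism $u:\mathbb C^n\to T_pM$ carrying $(\omega_0,g_0)$ to $(\omega_p,g_p)$. The unitary frames form a compact manifold $U$.

**Theorem.** *Let $L\subset\mathbb C^n$ be a compact, rigid, Hamiltonian stationary Lagrangian, and fix $k\ge1$. For every sufficiently small $t>0$ there are a point $p\in M$, a unitary frame $u$ at $p$, and a smooth embedding $j:L\to\mathbb C^n$, within $O(t)$ of the inclusion in $C^k$, such that*
$$
L'=\exp_p\big(u(t\,j(L))\big)
$$
*is a Hamiltonian stationary Lagrangian in $M$.*

*If $L$ is stable, $L'$ can be chosen so that, for each Hamiltonian isotopy $\phi_s$ of $M$,*
$$
\operatorname{Vol}_g(\phi_sL')\ge \operatorname{Vol}_g(L')\quad\text{for all sufficiently small }|s|. \tag{3}
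$$
*In particular, $L'$ is stable.*

### Previous results

With stability in place of (3), this is Theorem A of Joyce, Lee and Schoen [JLS]. Theirs is the only proof of the general statement that I know. Butscher and Corvino [BuC] (for $n=2$) and Lee [Lee] treat tori in Kähler manifolds under a nondegeneracy condition on the curvature, which also locates $p$. Bettiol, Piccione and Santoro [BPSa] and Legendre and Rollin [LR] prove related persistence theorems for perturbations of a Kähler metric.

The proof in [JLS] has two stages.

1. Place $tL$ in a Darboux chart attached to each $u\in U$, solve the equation modulo $K$, and minimize the resulting volume over $U$.
2. Show that the minimizer is stationary and, when $L$ is stable, stable.

For the second stage, the construction is made equivariant under the symmetry group $G$ of $L$. The differential of the reduced volume is then identified with the $K$-valued obstruction by an isomorphism. Stability is proved separately, by splitting the second variation into two blocks and showing that the cross terms vanish.

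### What is new

We keep the plan of the first stage and replace the second by Lemma 1. It says that *a frame can follow any Hamiltonian isotopy in such a way that the graphing function stays orthogonal to $K$*. Orthogonality to $K$ is therefore only a choice of coordinates. Stationarity, stability and (3) all follow from a single identity, (8) below.

The following parts of [JLS], numbered as in the arXiv version, are no longer needed:

- the group $G$, the equivariant Lagrangian neighbourhood theorem, and the equivariance of the solutions (Lemma 6.1);
- the dimension count (Lemma 2.8) and the obstruction isomorphism (Proposition 6.2);
- the block decomposition of the second variation (end of §6).

The first stage also becomes shorter. As in Ye's work on small constant mean curvature spheres [Ye], we treat $t=0$ as an ordinary parameter value. This removes the uniform estimates of Propositions 3.4 and 4.1 and the quantitative inverse function theorem.

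Inequality (3) is not a formal consequence of stability, because the second variation of $L'$ may be degenerate.

Choosing parameters so that a remainder is orthogonal to a kernel is a familiar device in other problems. Examples are the modulation equations for solitons [MW], the parametrization of Bahri and Coron [BaC], and the slices for group actions in [BPSi]. The observation that moving the frame approximates a rigid motion comes from the proof of [JLS, Proposition 6.2]. We prove the form we need in (6).

No result of [JLS] is used. Besides (1), we use the implicit function theorem, linear elliptic theory on a compact manifold (see [Be, Appendix]), and the ordinary Lagrangian neighbourhood theorem, stated below.

## 2. Charts

**Darboux charts.** We apply Moser's argument [Mo] in each tangent space. Near $0\in T_pM$, the closed form $\sigma=\exp_p^*\omega-\omega_p$ vanishes at $0$. Its radial primitive
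$$
\eta_\zeta=\int_0^1 r\,\sigma_{r\zeta}(\zeta,\cdot)\,dr
$$
is therefore $O(|\zeta|^2)$. So are the vector fields $Z_r$ defined by $(\omega_p+r\sigma)(Z_r,\cdot)=-\eta$ for $0\le r\le1$.

Since $M$ is compact, their flow exists up to time $1$ on a ball whose radius is independent of $p$. By Cartan's formula, the flow pulls $\omega_p+r\sigma$ back to $\omega_p$. Its time-one map $\chi_p$ depends smoothly on $p$ and satisfies $\chi_p(\zeta)=\zeta+O(|\zeta|^2)$.

For a frame $u$ at $p$, put $\psi_u=\exp_p\circ\chi_p\circ u$. These maps embed a fixed ball about $0\in\mathbb C^n$ in $M$, depend smoothly on $u$, and satisfy
$$
\psi_u^*\omega=\omega_0,\qquad \psi_u(0)=p,\qquad d_0\psi_u=u,\qquad \psi_{u\gamma}=\psi_u\circ\gamma\quad(\gamma\in \mathrm U(n)). \tag{4}
$$
Put $\psi_{t,u}(z)=\psi_u(tz)$, so that $\psi_{t,u}^*\omega=t^2\omega_0$.

**Graphs.** Give $T^*L$ the symplectic form $\sum dx_i\wedge dy_i$. By the Lagrangian neighbourhood theorem [AW], the inclusion of $L$ extends to a symplectic embedding $\Phi$ of a neighbourhood of the zero section into $\mathbb C^n$. We may assume that its image lies in a ball $B$ centred at $0$.

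For a function $f$ on $L$ with $df$ small, and for small $t>0$, define
$$
\iota_f=\Phi\circ df:L\to B,\qquad N_t(u,f)=\psi_{t,u}(\iota_f(L)).
$$
Then $N_t(u,f)$ is a Lagrangian in $M$.

We recall the Hamilton–Jacobi equation. If the graphs of closed $1$-forms $\beta_s$ are carried by the flow of a Hamiltonian $E_s$ on $T^*L$, then
$$
\partial_s\beta_s=-d(E_s\circ\beta_s). \tag{5}
$$
Indeed, the vertical vector $\partial_s\beta_s$ and $X_{E_s}$ differ by a vector tangent to the graph, which is Lagrangian. Contracting them with the symplectic form and pulling back by $\beta_s$ therefore gives the same $1$-form. The first vector gives $-\partial_s\beta_s$ and the second gives $d(E_s\circ\beta_s)$.

## 3. The frame can follow any isotopy

This is the only place where rigidity is used.

**Lemma 1.** *There is $\delta>0$ with the following property. Let $0<t<\delta$ and $u\in U$, and let $f\in C^\infty(L)$ satisfy $f\perp K$ and $|df|<\delta$. Then for each Hamiltonian isotopy $\phi_s$ of $M$ there is a smooth path $(u_s,f_s)$ in $U\times C^\infty(L)$, defined for small $|s|$, with $(u_0,f_0)=(u,f)$ and*
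$$
\phi_s\big(N_t(u,f)\big)=N_t(u_s,f_s),\qquad f_s\perp K .
$$

*Proof.* By rigidity, there is a vector space $\mathcal Q$ of functions of the form (2) such that restriction $\mathcal Q\to K$ is an isomorphism. Fix a norm on $\mathcal Q$.

*Step 1: moving the frame.* Fix a connection on $U\to M$. For $b\in\mathbb C^n$, let $\hat b$ be the horizontal vector field on $U$ whose value at a frame $v$ projects to $v(b)$. The velocity of the chart $\psi_v$ in this direction is the vector field
$$
Y_{v,b}=(d\psi_v)^{-1}\partial_{\hat b}\psi_v .
$$
It is smooth in $v$ and linear in $b$, and $Y_{v,b}(0)=b$ by (4).

For $Q\in\mathcal Q$ with $X_Q(z)=Az+b$, define a vector field on $U$ by
$$
\xi_Q(v)=\frac{d}{dr}\Big|_{r=0}ve^{rA}+t\,\hat b(v).
$$
By (4), the velocity of the rescaled chart in this direction is
$$
\big((d\psi_{t,v})^{-1}\partial_{\xi_Q}\psi_{t,v}\big)(z)=Az+Y_{v,b}(tz)=X_Q(z)+O(t\|Q\|), \tag{6}
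$$
uniformly for $v\in U$ and $z\in B$.

This vector field preserves $\omega_0$, because $\psi_{t,v}^*\omega=t^2\omega_0$ for every $v$. So it has a unique Hamiltonian $H_{v,Q}$ on the ball $B$ with $H_{v,Q}(0)=Q(0)$. This Hamiltonian is smooth in $v$ and linear in $Q$, and $H_{v,Q}=Q+O(t\|Q\|)$ by (6). Hence the linear map
$$
\mathcal Q\to K,\qquad Q\mapsto\pi(H_{u,Q}\circ\iota_f) \tag{7}
$$
differs from restriction by $O(t+\sup|df|)$. Choose $\delta$ so small that (7) is invertible.

*Step 2: the differential equation.* Let $F_s$ generate $\phi_s$, and put $N_s=\phi_s(N_t(u,f))$. Being a graph is a $C^1$-open condition. So for $(s,v)$ near $(0,u)$, the Lagrangian $\psi_{t,v}^{-1}(N_s)$ is the image of $\Phi\circ\beta_{s,v}$ for a unique closed $1$-form $\beta_{s,v}$. This form depends smoothly on $(s,v)$, and $\beta_{0,u}=df$.

By continuity, (7) remains invertible when $u$ and $\iota_f$ are replaced by $v$ and $\Phi\circ\beta_{s,v}$. There is therefore a unique $Q(s,v)\in\mathcal Q$, smooth in $(s,v)$, such that
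$$
h_{s,v}:=\big(H_{v,Q(s,v)}-t^{-2}F_s\circ\psi_{t,v}\big)\circ\Phi\circ\beta_{s,v}
$$
is orthogonal to $K$. For small $|s|$, define $u_s$ and $f_s$ by
$$
\dot u_s=\xi_{Q(s,u_s)}(u_s),\quad u_0=u,\qquad\qquad f_s=f+\int_0^s h_{r,u_r}\,dr .
$$
Then $f_s\perp K$.

By the chain rule, $\psi_{t,u_s}^{-1}(N_s)$ moves with the pullback of $X_{F_s}$ minus the velocity of the chart. That is, it is carried by the Hamiltonian
$$
t^{-2}F_s\circ\psi_{t,u_s}-H_{u_s,Q(s,u_s)} .
$$
So (5) gives $\frac{d}{ds}\beta_{s,u_s}=dh_{s,u_s}$. Integrating, we get $\beta_{s,u_s}=df_s$, which says that $N_s=N_t(u_s,f_s)$. ∎

## 4. A critical point with $f\perp K$

Fix $0<\alpha<1$ and let $S=\{f\in C^{k+4,\alpha}(L): f\perp K\}$. For $u\in U$ and $f$ near $0$, put
$$
V_t(u,f)=t^{-n}\operatorname{Vol}_gN_t(u,f).
$$

**Lemma 2.** *For every sufficiently small $t>0$, the function $V_t$ has a critical point $(u,f)$ in $U\times S$, with $f$ smooth and $\|f\|_{C^{k+4,\alpha}}=O(t)$. If $L$ is stable, this point can be taken to be a local minimum.*

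*Proof.* The number $V_t(u,f)$ is the volume of $\iota_f(L)$ in the metric $t^{-2}\psi_{t,u}^*g$. The coefficients of this metric at $z\in B$ are $(\psi_u^*g)_{ij}(tz)$. They are smooth in $(t,u,z)$ across $t=0$, where they equal those of $g_0$. Thus
$$
V_t(u,f)=\int_L\Lambda(t,u,x,df,\nabla df)\,d\mathrm{vol}_L
$$
with $\Lambda$ smooth for $t$ in an interval about $0$, and $V_0(u,f)$ is the Euclidean volume of $\iota_f(L)$.

Integration by parts gives $D_fV_t(u,f)h=\langle P_t(u,f),h\rangle$ for all $h\in C^{k+4,\alpha}(L)$, where $P_t(u,f)$ is a smooth function of $t$, $u$ and the $4$-jet of $f$. So $P$ is a smooth map into $C^{k,\alpha}(L)$.

For smooth $h$, the path $s\mapsto\iota_{sh}(L)$ is generated by a time-independent Hamiltonian restricting to $-h$ on $L$: pull $-h$ back to $T^*L$ and cut it off away from the zero section. Stationarity of $L$ and (1) therefore give
$$
P_0(u,0)=0,\qquad D_fP_0(u,0)=\mathcal L .
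$$

*Existence.* The operator $\mathcal L$ is elliptic and self-adjoint, so it maps $S$ isomorphically onto $\{h\in C^{k,\alpha}(L):h\perp K\}$. Apply the implicit function theorem to $(1-\pi)P$ at each point $(t,v,f)=(0,v,0)$. Since $U$ is compact and the local solutions are unique, we obtain $w_t(v)\in S$ for all small $|t|$ and all $v\in U$. It is smooth in $(t,v)$ and satisfies
$$
w_0(v)=0,\qquad P_t(v,w_t(v))\in K .
$$
In particular, $w_t(v)=O(t)$ uniformly in $v$, and $w_t(v)$ is a critical point of $V_t(v,\cdot)$ on $S$.

Let $u$ minimize $v\mapsto V_t(v,w_t(v))$ on $U$, and put $f=w_t(u)$. By the chain rule, $(u,f)$ is a critical point of $V_t$ on $U\times S$.

*Regularity.* The function $f\in C^{5,\alpha}(L)$ solves $P_t(u,f)=\kappa$ for some $\kappa\in K\subset C^\infty(L)$. For small $t$ the linearization at $f$ is elliptic, since its coefficients are close to those of $\mathcal L$. Differentiating the equation and applying Schauder regularity repeatedly shows that $f$ is smooth.

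*The stable case.* If $L$ is stable, then $\mathcal L$ has a positive lowest eigenvalue on $K^\perp$. Gårding's inequality then gives $c>0$ with $\langle\mathcal Lh,h\rangle\ge c\|h\|^2_{W^{2,2}}$ for all $h\in S$.

The second derivative of $V_t$ in $f$ is the integral of a quadratic form in $(dh,\nabla dh)$ whose coefficients are second derivatives of $\Lambda$. Hence, for $v\in U$, $h\in S$, and small $t$ and $f'\in S$,
$$
D_f^2V_t(v,f')[h,h]\ge\big(c-C(|t|+\|f'\|_{C^2})\big)\|h\|_{W^{2,2}}^2 .
$$
So there is a fixed open ball about $0$ in $S$ on which every $V_t(v,\cdot)$ is convex for small $t$. For small $t$ this ball contains the critical points $w_t(v)$. Therefore, for all $v\in U$ and all $f'$ in the ball,
$$
V_t(v,f')\ge V_t(v,w_t(v))\ge V_t(u,f).
$$
Thus $(u,f)$ is a local minimum. ∎

## 5. Proof of the theorem

Take $(u,f)$ from Lemma 2, with $t$ so small that Lemma 1 applies, and put $L'=N_t(u,f)$. For any Hamiltonian isotopy $\phi_s$, Lemma 1 gives a smooth path $(u_s,f_s)$ in $U\times S$ through $(u,f)$ with
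$$
\operatorname{Vol}_g(\phi_sL')=t^n\,V_t(u_s,f_s). \tag{8}
$$
By Lemma 2, the right-hand side has zero derivative at $s=0$, so $L'$ is Hamiltonian stationary. If $L$ is stable, the right-hand side has a local minimum at $s=0$, which is (3).

Finally, let $p$ be the base point of $u$. Then $L'=\exp_p(u(t\,j(L)))$, where
$$
j=\theta\circ\iota_f,\qquad \theta(z)=t^{-1}u^{-1}\chi_p(u(tz)).
$$
Since $\chi_p(\zeta)=\zeta+O(|\zeta|^2)$ is smooth in $(p,\zeta)$, the map $\theta$ is within $O(t)$ of the identity in $C^k(B)$. By Lemma 2, $\iota_f$ is within $O(t)$ of the inclusion in $C^k$. Hence so is $j$. ∎
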